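\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A short proof of a relaxation of the strong Bordeaux Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(1,1,0)$-coloring of a graph splits its vertices into an independent set and two sets that induce subgraphs of maximum degree at most one. Huang, Li and Yu proved that a planar graph has such a coloring if it has no $5$-cycle and no two triangles with a common edge, and that the coloring may be prescribed on a triangle or a $7$-cycle. We give a short, self-contained proof of both results, and show in addition that every monochromatic edge that is not prescribed can be placed in a triangle. The proof uses one vertex identification and a potential argument with two reducible configurations.
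\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. By a theorem of Gr\"otzsch~\cite{G59}, a planar graph with no triangle is $3$-colorable. Two well-known conjectures proposed conditions under which triangles could be allowed. Two cycles are called \emph{adjacent} when they share an edge.

\begin{conj}[Steinberg, \cite{S93}]
A planar graph with no cycle of length $4$ or $5$ is $3$-colorable.
\end{conj}

\begin{conj}[Strong Bordeaux Conjecture, \cite{BR03}]
A planar graph with no $5$-cycle and no two adjacent triangles is $3$-colorable.
\end{conj}

Write $\F$ for the class of planar graphs with no $5$-cycle and no two adjacent triangles. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS17} disproved both conjectures, but the statements become true if a few edges may be monochromatic. A \emph{$(c_1,c_2,c_3)$-coloring} assigns the colors $1,2,3$ to the vertices so that a vertex of color $i$ has at most $c_i$ neighbors of color $i$. Xu~\cite{X09} proved that the graphs in $\F$ are $(1,1,1)$-colorable. Hill and Yu~\cite{HY13} and Xu, Miao and Wang~\cite{XMW14} found $(1,1,0)$-colorings under Steinberg's hypothesis, and Liu, Li and Yu~\cite{LLY16} found them for the graphs in $\F$ whose triangles are vertex-disjoint. The next theorem contains these results.

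\begin{thm}[Huang, Li and Yu, \cite{HLY}]\label{main1}
Each graph in $\F$ has a $(1,1,0)$-coloring.
\end{thm}

It was deduced from a statement about precolorings. A cycle $C$ of $G$ is \emph{superextendable} if each $(1,1,0)$-coloring of $G[V(C)]$ extends to a $(1,1,0)$-coloring of $G$ with no monochromatic edge between $V(C)$ and the rest of $G$.

\begin{thm}[Huang, Li and Yu, \cite{HLY}]\label{main2}
In a graph of $\F$, all cycles of length $3$ or $7$ are superextendable.
\end{thm}

Our aim is a short proof of these two theorems. The induction becomes easier if one also controls where the monochromatic edges lie. From now on a \emph{coloring} is any map into $\{1,2,3\}$. Let $Z$ and $S$ be disjoint vertex sets of a graph $G$, and let $\varphi$ be a coloring of $Z$. A \emph{good coloring of $S$ over $\varphi$} is an extension of $\varphi$ to $Z\cup S$ such that the monochromatic edges with at least one end in $S$ form a matching, and each of them has color $1$ or $2$ and lies in a triangle of $G[S]$. In particular, none of them joins $S$ to $Z$.

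\begin{thm}\label{main}
Let $C_0$ be a cycle of length $3$, $4$ or $7$ in a graph $G\in\F$. Let $\varphi$ be a coloring of $V(C_0)$ under which the monochromatic edges of $C_0$ form a matching. Then $V(G)\setminus V(C_0)$ has a good coloring over $\varphi$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2} from Theorem~\ref{main}]
If $\varphi$ is a $(1,1,0)$-coloring of $G[V(C_0)]$, then a good coloring over $\varphi$ is an extension of the kind required in Theorem~\ref{main2}. For Theorem~\ref{main1}, add a triangle to the graph as a new component, color it $1,2,3$, and extend.
\end{proof}

The proof in~\cite{HLY}, the only earlier one that we know, rests on about thirty structural statements, many of them quoted from other papers, and on a long analysis of the faces around vertices of degree $4$, $5$ and $6$. Two observations replace that work. First, no edge of a $4$-cycle in a graph of $\F$ lies in a triangle. Good colorings therefore survive when two identified vertices of a $4$-face are separated again, and this removes all $4$-cycles away from $C_0$, whatever their degrees. Second, a potential function lets us require, when coloring a smaller graph, that one chosen vertex of any degree lie on no monochromatic edge. After that, two configurations and two discharging rules suffice. No earlier coloring theorem is used, not even that of Gr\"otzsch.

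Several ingredients are borrowed. Precolored $3$- and $7$-cycles, Lemma~\ref{separating}, and the fact that identifying opposite vertices of a $4$-face keeps a minimal counterexample in $\F$ all follow~\cite{X09,LLY16,HLY}. The recolorings in Lemma~\ref{configurations} adapt those of~\cite{HY13,XMW14}, where the vertex called $x$ has degree at most $4$. The plan of removing $4$-faces and then comparing Euler's formula with a potential bound for critical graphs comes from Kostochka and Yancey's proof of Gr\"otzsch's theorem~\cite{KY14}, as does the idea of Lemma~\ref{gap}; see also~\cite{BKLY14}. Potentials that count short cycles appear in~\cite{LP}, and potentials that charge for restricting the defect of a vertex appear, for example, in~\cite{KXZ}.

We write $d(\cdot)$ for the degree of a vertex or a face; a $k$-vertex or $k$-face has degree $k$. For a cycle $D$ of a plane graph, $\Int(D)$ is the set of vertices strictly inside $D$. A colored vertex is \emph{properly colored} if no neighbor has its color. For a nonempty plane graph with $n$ vertices and $m$ edges, connected or not, Euler's formula gives
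\begin{equation}\label{euler}
6n-4m\ \ge\ 12+\sum_f\bigl(d(f)-6\bigr),
\end{equation}
where $f$ runs over all faces. If the minimum degree is at least $2$, then each face of degree at most $5$ is bounded by a cycle.

Section~2 contains the reductions, first for $4$-cycles and then for triangles. Section~3 contains the discharging and completes the proof of Theorem~\ref{main}.

\section{Reducible configurations}

Good colorings can be built in stages: a good coloring of $S$, followed by a good coloring of $R$ over the result, is a good coloring of $S\cup R$. We use this without further comment.

\subsection{Cycles of length four}

Let $(G,C_0,\varphi)$ be a counterexample to Theorem~\ref{main} with $|V(G)|+|E(G)|$ as small as possible. Embed $G$ in the plane and put $U_0=V(G)\setminus V(C_0)$, so that $U_0\neq\emptyset$. Chords of $C_0$ play no role in the theorem, so $C_0$ has none. By minimality, every proper subset of $U_0$ has a good coloring. Hence each vertex of $U_0$ has degree at least $3$, since otherwise it could be colored last. Moreover, $U_0$ lies on one side of $C_0$, since otherwise the two sides could be colored separately. We may therefore assume that $C_0$ bounds the outer face.

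\begin{prop}\label{basic}
No edge of $G$ lies both in a triangle and in a $4$-cycle. In particular, no $4$-cycle has a chord.
\end{prop}

\begin{proof}
If the third vertex of the triangle is on the $4$-cycle, then $G$ has adjacent triangles. If it is not, then $G$ has a $5$-cycle.
\end{proof}

\begin{Lemma}\label{separating}
The graph $G$ has the following properties.
\begin{enumerate}[(1)]
\item If $D\ne C_0$ is a cycle of length $3$, $4$ or $7$, then $\Int(D)=\emptyset$.
\item If $w\in U_0$, then any two neighbors of $w$ on $C_0$ are adjacent.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Otherwise $U_0\setminus\Int(D)$ has a good coloring, and under it the monochromatic edges of $D$ form a matching. The subgraph drawn on and inside $D$ misses an edge of $C_0$. By minimality, $\Int(D)$ has a good coloring over the colors on $D$, and we obtain a good coloring of $U_0$.

(2) Since $G\in\F$, no two neighbors of $w$ are joined by a path of length $3$ in $C_0$, and no three are consecutive on $C_0$. Three neighbors would thus cut $C_0$ into three paths, none of length $3$ or $4$ and at most one of length $1$. This is impossible for $|C_0|\in\{3,4,7\}$. So $w$ has at most two neighbors on $C_0$, and therefore has a neighbor $w'\in U_0$. If $w$ has nonadjacent neighbors $y,z$ on $C_0$, then they are at distance $2$ on $C_0$. The path $ywz$ divides the inside of $C_0$ into two regions, bounded by cycles of lengths $4$ and $|C_0|$. One region contains $w'$, contrary to~(1).
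\end{proof}

\begin{Lemma}\label{fold}
Every $4$-cycle other than $C_0$ has the form $uvwx$, where $uv$ is a monochromatic edge of $C_0$ and $w,x\in U_0$. These $4$-cycles are pairwise vertex-disjoint.
\end{Lemma}

\begin{proof}
Let $D=uvwx$ be a $4$-cycle other than $C_0$. By Proposition~\ref{basic} and Lemma~\ref{separating}(1), its inside is a face $f$. As $C_0$ has no chord, $D$ meets $U_0$. By Lemma~\ref{separating}(2), two opposite vertices of $D$ cannot both be on $C_0$, so we may assume that $w,x\in U_0$. Lemma~\ref{separating}(2) and Proposition~\ref{basic} also show that
\begin{equation}\label{unique}
\text{if $u,v\in V(C_0)$, then $wv$ and $xu$ are the only edges from $\{w,x\}$ to $C_0$.}
\end{equation}
Suppose that $D$ is not of the stated form. By symmetry, we may assume that either $u\in U_0$, or $u,v\in V(C_0)$ and $\varphi(u)\ne\varphi(v)$.

We claim that no $u$--$w$ path $P$ has length $3$ or $5$. If $P$ passes through $v$ or $x$, then that vertex cuts off a subpath of length $2$ or $4$. This puts an edge of $D$ in a triangle or a $5$-cycle, which is impossible. So $P\cup uvw$ and $P\cup uxw$ are cycles, necessarily of length $7$. The plane graph $P\cup D$ has three faces, one of which is the bounded face $f$. Its outer face is therefore bounded by one of these two $7$-cycles, which has $x$ or $v$ inside. That cycle contains $w$, so it is not $C_0$. This contradicts Lemma~\ref{separating}(1) and proves the claim.

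Form a plane graph $G'$ by merging $w$ into $u$ across $f$ and keeping one edge from each parallel pair. There is no loop, and $C_0$ is still a cycle. Given a cycle of $G'$, any choice of preimages of its edges forms a cycle or a $u$--$w$ path of the same length in $G$. By the claim, $G'$ has no $5$-cycle, and for a triangle of $G'$ every such choice is a triangle of $G$. If an edge of $G'$ has two preimages $uz$ and $wz$, then these lie on a $4$-cycle through $v$ or $x$, and hence in no triangle. Thus each edge of a triangle of $G'$ has only one preimage. It follows that $G'$ has no adjacent triangles, so $G'\in\F$.

By minimality, $V(G')\setminus V(C_0)$ has a good coloring in $G'$. Transfer it to $G$ by giving $w$ the color of $u$. Let $e$ be a monochromatic edge of $G$ with an end in $U_0$, and let $e'$ be its image. If both ends of $e'$ were on $C_0$, then $u\in V(C_0)$ and $e=wv$ by~\eqref{unique}, contrary to $\varphi(u)\ne\varphi(v)$. So $e'$ has color $1$ or $2$ and lies in a triangle of $G'-V(C_0)$. Hence $e$ is the only preimage of $e'$ and lies in a triangle of $G[U_0]$. Since the edges $e'$ form a matching, so do the edges $e$. We have a good coloring of $U_0$, a contradiction.

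Finally, by~\eqref{unique} and the hypothesis on $\varphi$, any one vertex of $D$ determines the monochromatic edge $uv$. This edge is on only one inner face, so it determines $D$.
\end{proof}

\subsection{Triangles}

By Lemma~\ref{fold}, $G[U_0]$ has no $4$-cycle. To handle its triangles, we use a separate induction in which the precolored set is arbitrary. For a vertex set $S$ of a graph $H$, let $e(S)$ and $t(S)$ be the numbers of edges and triangles of $H[S]$, and put
\[
\rho(S)=6|S|-4e(S)+3t(S).
\]

\begin{Lemma}\label{sparse}
Suppose that $S\ne\emptyset$ and that $H[S]$ is planar with no cycle of length $4$ or $5$. Then $\rho(S)\ge6$, and $\rho(S)\ge9$ if $|S|\ge3$.
\end{Lemma}

\begin{proof}
The value of $\rho$ is $6$ for one vertex, at least $8$ for two vertices, and $9$ for a triangle. Deleting a vertex of degree at most $1$ in $H[S]$ lowers $\rho$ by at least $2$. By induction, we may thus assume that $H[S]$ has minimum degree at least $2$ and is not a triangle. In a plane embedding it has at most $t(S)$ faces of degree $3$, and all other faces have degree at least $6$. Now~\eqref{euler} gives $\rho(S)\ge12$.
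\end{proof}

An \emph{instance} $(H,Z,\psi,X)$ consists of
\begin{itemize}
\item a graph $H$ with no adjacent triangles;
\item a set $Z\subseteq V(H)$ such that $H-Z$ is planar with no cycle of length $4$ or $5$;
\item an arbitrary coloring $\psi$ of $Z$;
\item a set $X\subseteq V(H)\setminus Z$ of \emph{marked} vertices.
\end{itemize}
Let $S\subseteq V(H)\setminus Z$. A good coloring of $S$ over $\psi$ is \emph{admissible} if every marked vertex of $S$ is properly colored. We call $S$ \emph{colorable} if it has an admissible coloring, and \emph{critical} if it is not colorable but all its proper subsets are. Critical sets are nonempty, and every set that is not colorable contains one. The \emph{potential} of $S$ is
\[
p(S)=\rho(Z\cup S)-\rho(Z)-3|X\cap S|.
\]

\begin{prop}\label{critical}
In any instance, a critical set $U$ satisfies $p(U)\le-2$, and $p(U)\le-3$ if $|U|\ge3$.
\end{prop}

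We begin the proof here and finish it in Section~3. Choose an instance and a critical set $U$ violating the proposition, with $|U|$ as small as possible. Then $p(U)\ge-2$. After deleting all other vertices, we may assume that $V(H)=Z\cup U$. Degrees are taken in $H$. Each vertex of $U$ has degree at least $3$, since otherwise it could be colored last.

\begin{Lemma}\label{gap}
If $\emptyset\ne S\subseteq U$ and $|U\setminus S|\ge3$, then $p(S)\ge1$.
\end{Lemma}

\begin{proof}
Let $T$ be any nonempty proper subset of $U$, and let $\psi'$ be an admissible coloring of $T$. In the instance $(H,Z\cup T,\psi',X\setminus T)$, the set $U\setminus T$ is not colorable, so it contains a critical set $R$. The potential of $R$ in that instance is $p(T\cup R)-p(T)$. Since $|R|<|U|$, this is at most $-2$, and at most $-3$ if $|R|\ge3$.

Start with $T=S$ and repeatedly replace $T$ by $T\cup R$ until $U$ is reached. Either there are at least two steps, or there is one step and $|R|\ge3$. In both cases $p(S)\ge p(U)+3\ge1$.
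\end{proof}

Call a colored vertex \emph{free} if it has color $3$, or if it is unmarked and properly colored.

\begin{Lemma}\label{free}
Let $x\in W\subsetneq U$, and suppose that $p(S)\ge1$ for every nonempty $S\subseteq W$. Then $W$ has an admissible coloring in which $x$ is free.
\end{Lemma}

\begin{proof}
We change the instance. If $x$ is unmarked, mark it. If $x$ is marked, unmark it, and add to $Z$ two new vertices, colored $1$ and $2$, that form a triangle with $x$; this forces color $3$ on $x$. In both cases, an admissible coloring of $W$ in the new instance gives the required coloring.

If there is none, let $S\subseteq W$ be critical in the new instance. As $|S|<|U|$, Proposition~\ref{critical} holds for $S$. Since $S$ has an admissible coloring in the old instance, $x\in S$. In the first case, that coloring must have a monochromatic edge at $x$. So $S$ contains a triangle, and its new potential $p(S)-3$ is at most $-3$. In the second case, $x$ has gained two edges and a triangle and lost its mark. The new potential is then $p(S)-8+3+3=p(S)-2$, and it is at most $-2$. Either way $p(S)\le0$, a contradiction.
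\end{proof}

A vertex of $U$ is \emph{small} if it is unmarked and has degree $3$ or $4$. The other vertices of $U$ are \emph{big}.

\begin{Lemma}\label{configurations}
The triangles of $H[U]$ have the following properties.
\begin{enumerate}[(1)]
\item None of them contains two small $3$-vertices.
\item Let $vab$ be one of them, with $v,a,b$ small, $d(v)=3$ and $d(a)=d(b)=4$. If $axy$ is another, then $x$ and $y$ are big.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each part we assume the contrary and construct an admissible coloring of $U$.

(1) Let $uvx$ be a triangle of $H[U]$ in which $u$ and $v$ are small $3$-vertices, and put $W=U\setminus\{u,v\}$. Deleting $u$ and $v$ removes five edges and one triangle, so $p(W)=p(U)-12+20-3\ge3$. Lemma~\ref{gap} covers the nonempty proper subsets of $W$. By Lemma~\ref{free}, $W$ has an admissible coloring in which $x$ is free.

Give $u$ a color $i\in\{1,2\}$ not used on its neighbor outside the triangle. The edge $ux$ may become monochromatic, which is allowed because $x$ was free. If some color is missing from the three neighbors of $v$, give it to $v$. Otherwise these neighbors have distinct colors. Then $u$ is properly colored and is the only neighbor of $v$ with color $i$, so we give $v$ the color $i$.

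(2) Suppose that $y$ is small. The two triangles share only $a$. By Lemmas~\ref{gap} and~\ref{free}, $U\setminus\{v,a,b\}$ has an admissible coloring in which $x$ is free. If $x$ has color $1$ or $2$, recolor $y$ with a color missing from its at most two neighbors other than $a$ and $x$. Then the only possible monochromatic edge at $x$ or $y$ is $xy$, which is allowed because it lies in the triangle $axy$ and has unmarked ends. Whatever the color of $x$, we now have the following: if the two colors on $x$ and $y$ are $1$ and $2$, then both vertices are unmarked and properly colored.

Color $b$ and then $v$ properly; each has at most two colored neighbors at its turn. It remains to color $a$, whose neighbors are $x,y,b,v$. If one of the colors $1,2$ appears on neither $x$ nor $y$, give it to $a$. Otherwise give $a$ the color that appears on neither $b$ nor $v$. In both cases at most one neighbor has the color of $a$. If one does, then that color is $1$ or $2$, and the neighbor is unmarked and was properly colored. All edges at $a$ lie in triangles of $H[U]$, so the coloring is admissible.
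\end{proof}

\section{Discharging procedure}

We first finish the proof of Proposition~\ref{critical}, keeping the instance and the set $U$ chosen above. Give each $u\in U$ the charge
\[
\mu(u)=\begin{cases}2d(u)-6&\text{if $u$ is unmarked,}\\ 2d(u)-4&\text{if $u$ is marked.}\end{cases}
\]
The vertices pass charge to the triangles of $H[U]$ by two rules.
\begin{enumerate}
\item[(R1)] A big vertex sends $2$ to each triangle of $H[U]$ that contains it.
\item[(R2)] A small $4$-vertex divides its charge $2$ equally among the triangles of $H[U]$ that contain it and another small vertex, if there are any.
\end{enumerate}

\begin{Lemma}\label{charge}
No vertex sends more than its charge, and each triangle of $H[U]$ receives at least $3$.
\end{Lemma}

\begin{proof}
Triangles are edge-disjoint, so a vertex $u$ is in at most $\lfloor d(u)/2\rfloor$ of them. We have $2d-6\ge2\lfloor d/2\rfloor$ for $d\ge5$, and $2d-4\ge2\lfloor d/2\rfloor$ for $d\ge3$. Thus big vertices can afford (R1). Small $3$-vertices have charge $0$ and send nothing.

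A triangle with at least two big vertices receives at least $4$. In any other triangle, each small $4$-vertex contributes at least $1$, and by Lemma~\ref{configurations}(1) there is at most one small $3$-vertex. So a triangle with exactly one big vertex receives at least $2+1$, and a triangle of three small $4$-vertices receives at least $3$. The remaining triangles consist of a small $3$-vertex and two small $4$-vertices. By Lemma~\ref{configurations}(2), such a triangle receives $2$ from each of its $4$-vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical}]
Let $q$ be the number of edges between $U$ and $Z$. By Lemma~\ref{charge},
\[
3t(U)\le\sum_{u\in U}\mu(u)=4e(U)+2q-6|U|+2|X|,
\]
that is, $\rho(U)\le2(q+|X|)$. A triangle meeting both $U$ and $Z$ uses two of the $q$ edges, so there are at most $q/2$ such triangles. Hence
\[
p(U)\ \le\ \rho(U)-4q+\frac32q-3|X|\ \le\ \rho(U)-\frac52\bigl(q+|X|\bigr)\ \le\ -\frac14\rho(U).
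\]
By Lemma~\ref{sparse}, the right side is at most $-3/2$, and at most $-9/4$ if $|U|\ge3$. Since $p(U)$ is an integer, $U$ satisfies the proposition, contrary to its choice.
\end{proof}

It remains to apply this bound to the counterexample $(G,C_0,\varphi)$ of Section~2.1.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=|C_0|$, and let $G$ have $n$ vertices, $m$ edges, $f_3$ inner $3$-faces and $f_4$ inner $4$-faces. Since $G$ has minimum degree at least $2$ and no $5$-cycle, these faces are bounded by cycles and there is no $5$-face. None of these cycles is $C_0$, because $U_0\ne\emptyset$. By~\eqref{euler},
\begin{equation}\label{count}
6n-4m+3f_3+2f_4\ \ge\ k+6.
\end{equation}

For each inner $4$-face $uvwx$, labeled as in Lemma~\ref{fold}, add a new vertex $z$ with the color $\varphi(u)=\varphi(v)$, and replace the edges $vw$ and $ux$ by $zw$ and $zx$. Call the resulting graph $H_0$. By Proposition~\ref{basic} and Lemma~\ref{fold}, no triangle is destroyed, and each new triangle $zwx$ shares no edge with any other triangle. Also, $H_0[U_0]=G[U_0]$ is planar with no cycle of length $4$ or $5$. Thus $H_0$, with all vertices outside $U_0$ precolored and no vertex marked, is an instance.

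Each vertex of $U_0$ sees the same colors on its precolored neighbors as it did in $G$, so $U_0$ is critical. In $H_0$, exactly $m-k$ edges and at least $f_3+f_4$ triangles meet $U_0$. By~\eqref{count},
\[
p(U_0)\ \ge\ 6(n-k)-4(m-k)+3(f_3+f_4)\ \ge\ 6-k\ \ge\ -1.
\]
This contradicts Proposition~\ref{critical}.
\end{proof}

\end{document}
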